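\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SO}{\textup{\textsc{Steiner Orientation}}}
\newcommand{\DSN}{\textup{\textsc{Directed Steiner Network}}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{0.93\linewidth}{%
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\end{center}}

\title{Reachability Preservers Determine the Complexity of
Steiner Orientation and Directed Steiner Network
on Graphs of Small Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\SO\ asks for an orientation of a mixed graph that connects $k$ given terminal
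pairs. Hanaka et al.\ (ISAAC 2025) proved that it is fixed-parameter tractable
by treewidth plus $k$ and asked for the best parameter dependence. We determine
this dependence, up to logarithmic factors in the exponent, in terms of a
well-studied extremal function. The same answer holds for \DSN. Let
$\beta(w,k)$ be $k$ plus the worst-case number of arcs needed to preserve
reachability between $k$ pairs in a $w$-vertex acyclic digraph, and let
$t=\tw+k$. For both problems we prove the following.
\begin{enumerate}
\item There is an algorithm with running time
$2^{O(\beta(\tw,k)\log \tw)}n$. By known bounds on $\beta$, this is at most
$2^{O(t^{1.293})}n$.
\item There is no $2^{o(t^{7/6})}n^{O(1)}$-time algorithm under the ETH, and no
$2^{o(\beta(t,t))}n^{O(1)}$-time algorithm under the non-uniform ETH. This
holds even with treedepth in place of treewidth.
\item Under the ETH, the exponent $\beta(\tw,k)$ is optimal up to a
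polylogarithmic factor whenever $k=\tw^{\kappa}$ for a fixed rational
$\kappa\in(1/2,2)$.
\end{enumerate}
So the optimal exponent is polynomially far from both $t\log t$ and $t^2$, and
finding its order of growth is equivalent to the extremal problem for
reachability preservers. For comparison, we show that the optimal dependence of
\SO\ on the treewidth $w$ of the graph augmented with its demand edges is
$2^{\Theta(w^2)}$.
\end{abstract}

\section{Introduction}

This paper is about two basic ways of connecting terminal pairs by directed
paths. In the first, the paths compete for the directions of edges. In the
second, they share the costs of arcs.

\problemdef{Steiner Orientation}
{A mixed graph $G=(V,E,A)$ with edges $E$ and arcs $A$, and terminal pairs
$(s_i,t_i)$, $i\in[k]$.}
{Can $E$ be oriented so that every $s_i$ has a directed path to $t_i$?}

\problemdef{Directed Steiner Network}
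{A digraph $G$ with nonnegative arc costs, terminal pairs $(s_i,t_i)$,
$i\in[k]$, and a budget.}
{Is there a subgraph within the budget in which every $s_i$ has a directed path
to $t_i$?}

Both problems can be solved in time $n^{O(k)}$~\cite{CKN13,FR06}. Under the
Exponential Time Hypothesis (ETH), neither can be solved in time $f(k)n^{o(k)}$,
even on planar graphs~\cite{CFS19,CFHM20}. Hanaka, Lampis, Melissinos, Nemery,
Ono, and Vasilakis~\cite{HLMNOV25} showed that structure alone does not help
either: \SO\ is NP-complete at treewidth $2$ and W[1]-hard by vertex cover
number. The combined parameter $t=\tw+k$ does make it fixed-parameter tractable.
Their proof uses Courcelle's theorem, and they left open the best function $f$
in a running time $f(\tw,k)n^{O(1)}$.

There are two natural guesses. A dynamic program that stores reachability
relations takes time $2^{O(t^2)}n$. On the other hand, the optimal dependence of
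\textsc{Disjoint Paths} on treewidth is $2^{\Theta(\tw\log\tw)}$~\cite{LMS18},
and many connectivity problems have single-exponential algorithms~\cite{BCKN15}.
One might therefore hope for $2^{O(t\log t)}$. We show that both guesses are
wrong.

\subsection{Our Contribution}

A \emph{reachability preserver} for a digraph and a set of vertex pairs is a
subgraph that has an $s$--$t$ path for each given pair $(s,t)$ that has one in
the digraph. Define
\[
\beta(w,k)=k+\min\left\{m:\
\begin{array}{l}
\text{every acyclic digraph on at most $w$ vertices has, for any}\\
\text{$k$ pairs, a reachability preserver with at most $m$ arcs}
\end{array}\right\},
\]
and write $\beta(t)=\beta(t,t)$. The growth of $\beta$ is an open problem in
network design~\cite{AB18,BHT23,BL25}. Abboud and Bodwin~\cite{AB18}, building
on Coppersmith and Elkin~\cite{CE06}, proved that
\begin{equation}\label{eq:lower}
\beta(w,k)=\Omega\bigl(w^{2/(D+1)}k^{(D-1)/D}\bigr)
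\quad\text{for every fixed integer } D\ge1 .
\end{equation}
In particular, $\beta(t)=\Omega(t^{7/6})$. Bodwin and Le~\cite{BL25}, improving
on~\cite{BHT23}, constructed preservers with
$O(w^{3/4}k^{1/2}+w^{2-\sqrt2+o(1)}k^{1/\sqrt2}+w)$ arcs. Hence
\begin{equation}\label{eq:upper}
\beta(t)\le t^{2-1/\sqrt2+o(1)},\qquad\text{where } 2-1/\sqrt2<1.293 .
\end{equation}

Our main result is that $\beta$ is the exponent in the optimal running time of
both problems. We give an algorithm with running time
$2^{O(\beta(w,k)\log w)}n$ for treewidth $w$ (Theorem~\ref{thm:algo}). We then
show how to turn \emph{any} family of digraphs that needs large preservers into
hard instances. This rules out time $2^{o(t^{7/6})}n^{O(1)}$ under the ETH, and
time $2^{o(\beta(t))}n^{O(1)}$ under its non-uniform version
(Theorem~\ref{thm:balanced}). The second bound matches the algorithm up to one
factor $\log t$ in the exponent.

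If we allow a polylogarithmic gap, the ordinary ETH suffices, and the bounds
match throughout the range $k=w^\kappa$ with $1/2<\kappa<2$
(Theorem~\ref{thm:tradeoff}). In particular, under the ETH:
\begin{quote}
If $\beta(t)=t^{\alpha+o(1)}$, then the optimal parameter dependence of both
\SO\ and \DSN\ is $2^{t^{\alpha+o(1)}}$.
\end{quote}
Any polynomial improvement to the bounds on $\beta(t)$, even a nonconstructive
one, thus yields a faster algorithm or a stronger lower bound.

The theorem of~\cite{HLMNOV25} is stated for the treewidth $w$ of the
\emph{augmented graph}, in which each terminal pair is joined by an edge. We
show that the optimal dependence on that parameter is $2^{\Theta(w^2)}$
(Theorem~\ref{thm:augmented}). A subquadratic exponent therefore cannot be
obtained from the treewidth of the augmented graph alone.

\paragraph*{Overview of Techniques.}
A partial solution can induce any of $2^{\Theta(w^2)}$ reachability relations on
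a bag. Once the rest of the solution is fixed, only a sparse preserver of this
relation is needed. Preservers chosen at different bags need not be compatible,
so the algorithm does not try to trace one optimal solution. It uses an exchange
argument, as in algorithms based on representative sets~\cite{BCKN15}.

The lower bound is the main part of the paper. We must check polynomially more
than $t$ Boolean constraints, using only $O(t)$ terminal pairs and $O(t)$ shared
vertices. Each terminal pair must then check many constraints, and each shared
vertex must serve many pairs. The obstacle is that two paths that can conflict
on an edge can also switch routes there. We prevent harmful switches by placing
the gadgets along the paths of an extremal preserver, each of which is the
unique path between its ends. One copy of the preserver checks
$\Omega(\beta(t))$ equalities between bits, but in a pattern that we do not
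control. We therefore use several copies. They are synchronized by gadgets that
no directed path can cross from one copy to another. Finally, we prove that a
constant number of relabeled copies can carry any sparse formula.

\subsection{Related work}

Arkin and Hassin~\cite{AH02} proved that \SO\ is NP-complete. By $k$ it is
W[1]-hard~\cite{PW18} and in W[1]~\cite{W20}. The variant that maximizes
reachability over all pairs is studied in~\cite{H25,HPS26}. For \DSN, the
closest algorithm is due to Feldmann and Marx~\cite{FM17}. It runs in time
$2^{O(k+\tau\omega\log\omega)}n^{O(\omega)}$ when some optimal \emph{solution}
has treewidth $\omega$ and the demand graph has vertex cover number $\tau$.
Preservers have been used in approximation algorithms for
\DSN~\cite{AB18,BL25}. We know of no earlier link between their extremal size
and the running time of exact algorithms.

Several of our ingredients come from earlier work. The description of $\beta$ by
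path systems is due to Bodwin, Hoppenworth, and Trabelsi~\cite{BHT23}. Encoding
values on undirected paths and synchronizing them by inequalities goes back
to~\cite{PW18,CFS19}. Grids in which rows and columns save cost by sharing arcs
appear in~\cite{CFHM20}. Routing demands through a few hubs is central
in~\cite{HLMNOV25}. Embedding a formula by routing is Marx's method~\cite{M10},
and Bene\v{s} networks are used for this purpose in~\cite{CDNW24}.

\section{Preliminaries}

A \emph{link} is an edge or an arc. We assume that no link is repeated. A
\emph{mixed path} follows arcs forwards and may traverse edges in either
direction. We write $n=|V|$, take logarithms to base $2$, and count an addition
or comparison of costs as one step.

\paragraph*{Graph parameters.}
Treewidth ($\tw$), pathwidth and treedepth ($\td$) refer to the underlying
undirected graph. Each of them is at most the next.

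\paragraph*{Hypotheses.}
A CNF formula is \emph{sparse} if each clause has at most three literals, on
distinct variables, and each variable occurs in at most three clauses. Its
\emph{size} $N$ is the number of variables plus the number of clauses. Its
incidence graph then has $N$ vertices and maximum degree at most $3$. By the
sparsification lemma~\cite{IPZ01} and the usual splitting of variables, the ETH
implies that satisfiability of sparse formulas cannot be decided in time
$2^{o(N)}$. The \emph{non-uniform ETH} implies the same for algorithms that
receive advice of polynomial length depending only on $N$.

\subsection{Path systems}

Consider a list of nonempty sequences of \emph{nodes}, called \emph{paths}. Its
\emph{graph} $U$ has an arc for every two consecutive nodes of a path, with
multiplicity.

\begin{definition}
The list is a \emph{$(w,k)$-system} if it has at most $w$ nodes and at most $k$
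paths, $U$ is acyclic, and each path of the list is the only directed path in
$U$ between its ends. Its \emph{size} is the total number of node occurrences,
which equals the number of arcs plus the number of paths.
\end{definition}

In a system, the paths are arc-disjoint and $U$ has no parallel arcs. Every
subpath of a listed path is also the only path between its ends. The next lemma
is the acyclic form of the independence lemma of~\cite{BHT23}. We include a
proof for completeness.

\begin{lemma}\label{lem:system}
The maximum size of a $(w,k)$-system is $\beta(w,k)$. Moreover, every digraph on
at most $w$ vertices has, for any $k$ pairs, a preserver with at most
$\beta(w,k)+2w$ arcs.
\end{lemma}

\begin{proof}
A preserver for the ends of the paths of a system must keep all arcs, so the
size of the system is at most $\beta(w,k)$.

Conversely, let $H$ be an inclusion-minimal preserver in an acyclic digraph.
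Assign each arc of $H$ to a pair that its deletion disconnects. Suppose pair $i$
receives the arcs $e_1,\dots,e_r$, in their order along an $s_i$--$t_i$ path
$P_i$ of $H$. Let $\pi_i$ consist of the tails of $e_1,\dots,e_r$ followed by
the head of $e_r$. If $r=0$, let $\pi_i$ be any single node. The total size is
$k$ plus the number of arcs of $H$.

Each arc of the resulting graph $U$ expands to a subpath of some $P_i$, and
distinct arcs of $U$ expand to subpaths with distinct first arcs. In particular,
$U$ is acyclic. Suppose a path of $U$ between the ends of $\pi_i$ first deviates
from $\pi_i$ at the tail of $e_j$. Its expansion leaves that vertex by an arc
other than $e_j$ and, by acyclicity, never returns. Together with a prefix and a
suffix of $P_i$, it gives an $s_i$--$t_i$ path avoiding $e_j$, a contradiction.

For a general digraph, keep an in-tree and an out-tree with a common root in
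each strong component. Contract the components and apply the acyclic bound.
\end{proof}

\begin{lemma}\label{lem:scale}
The function $\beta$ is monotone, $\beta(w,k)\ge w+k-1$, and
$\beta(cw,ck)\le c^2\beta(w,k)$ for every integer $c\ge1$. For $w\ge2$, a
largest $(w,k)$-system can be found in time $2^{O(\beta(w,k)\log w)}$.
\end{lemma}

\begin{proof}
Monotonicity is clear. One path with $w$ nodes and $k-1$ paths with one node
give the lower bound. Given a $(cw,ck)$-system, split its nodes into $c$ classes
of size at most $w$ and its paths into $c$ classes of size at most $k$. Restrict
the paths of one class to the nodes of one class and drop empty sequences. The
result is a $(w,k)$-system, since its arcs expand to arc-disjoint subpaths of
the original paths. Summing over the $c^2$ choices proves the inequality.

Deleting the last node of a path turns a system into a system, so all sizes up
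to $\beta(w,k)$ occur. For $s=1,2,\dots$, test the at most $(2w)^s$ lists of
total length $s$. Stop at the first $s$ for which none is a $(w,k)$-system.
\end{proof}

We also need the case $D=2$ of~\eqref{eq:lower} in explicit form.

\begin{lemma}[\cite{CE06,AB18}]\label{lem:explicit}
A $(t,t)$-system of size $\Theta(t^{7/6})$ can be built in time $t^{O(1)}$.
\end{lemma}

\begin{proof}
Sort the $d=\Theta(r^2)$ primitive vectors of $[r]^2$ by slope. Their partial
sums $a_1,\dots,a_d$ are in strictly convex position and have coordinates at
most $rd$. For each $x\in[rd^2]^2$ and $j\in[d]$, take the path with nodes
$(i,x+ia_j)$, $i=0,\dots,d$. These paths are arc-disjoint. Each is unique
between its ends, because a sum of $d$ vectors from $\{a_1,\dots,a_d\}$ equals
$da_j$ only if every summand is $a_j$. There are $O(r^{12})$ nodes and paths,
and the size is $\Theta(r^{14})$. Take a suitable $r=\Theta(t^{1/12})$.
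\end{proof}

\section{FPT algorithm by treewidth plus number of terminals}

\begin{theorem}\label{thm:algo}
\SO\ and \DSN\ with $k$ terminal pairs can be solved in time
$2^{O(\beta(w,k)\log w)}n$ on graphs of treewidth at most $w$, where $w\ge2$.
In particular, they can be solved in time $2^{O(t^{1.293})}n$ for $t=\tw+k$.
\end{theorem}

\begin{proof}
We solve a common generalization. Every link of a mixed graph has a nonnegative
cost. We buy a set of links and orient the bought edges, so as to connect all
pairs at minimum cost.

Add new vertices $\sigma_i,\tau_i$ and arcs $(\sigma_i,s_i)$ and $(t_i,\tau_i)$
of cost zero. Let $Z$ be the set of new vertices, and let $D^*$ consist of the
arcs $(\sigma_i,\tau_i)$. In all digraphs in this proof, no arc enters any
$\sigma_i$ or leaves any $\tau_i$. Write $H\models D$ if $H$ has a $u$--$v$ path
for every arc $(u,v)$ of $D$. We want a cheapest purchase $H$ with
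$H\models D^*$.

In time $2^{O(w)}n$, compute a tree decomposition of $G$ with bags
$X_x\subseteq V$ of size at most $b=2w+2$~\cite{K21}. By standard modifications
we may assume that it has $O(wn+k)$ nodes, the root bag is empty, and every
inner node has two children. We may also assume that each link, old or new, is
assigned to its own leaf, whose bag contains the ends of the link that lie in
$V$. Let $V_x$ be the union of the bags in the subtree of $x$. A \emph{partial
solution} at $x$ buys and orients some links assigned to this subtree. A
\emph{context} at $x$ is any digraph on $(V\setminus V_x)\cup X_x\cup Z$. It
need not be a subgraph of $G$.

Compute $\mu=\beta(b,k)+2b$. By Lemma~\ref{lem:scale}, this fits in the time
bound and $\mu=O(\beta(w,k))$. A \emph{pattern} at $x$ is a digraph on
$X_x\cup Z$ such that
\begin{itemize}
\item at most $\mu$ arcs have both ends in $X_x$;
\item each $\sigma_i$ has at most one outgoing arc, with head in
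$X_x\cup\{\tau_i\}$;
\item each $\tau_i$ has at most one incoming arc, with tail in
$X_x\cup\{\sigma_i\}$.
\end{itemize}
There are at most $(b^2+1)^\mu(b+2)^{2k}=2^{O(\beta(w,k)\log w)}$ patterns.

\begin{claim}\label{cl:sparse}
Let $K$ be a digraph on $V_x\cup Z$, and let $O$ be a context at $x$ with
$K\cup O\models D^*$. Then some pattern $D$ at $x$ satisfies $K\models D$ and
$D\cup O\models D^*$.
\end{claim}

\begin{proof}
Let $Q$ be the digraph on $X_x$ that has the arc $(u,v)$ if $K$ or $O$ contains
a $u$--$v$ path. For each $i$, fix a $\sigma_i$--$\tau_i$ path in $K\cup O$. Its
inner vertices are outside $Z$, so it can change between $K$ and $O$ only at
vertices of $X_x$.

If the path avoids $X_x$, then it lies in $K$ or in $O$. In the first case, add
$(\sigma_i,\tau_i)$ to $D$. If it meets $X_x$, let $u_i$ and $v_i$ be its first
and last vertices in $X_x$. Add $(\sigma_i,u_i)$ to $D$ if the segment ending at
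$u_i$ lies in $K$. Add $(v_i,\tau_i)$ if the segment starting at $v_i$ lies in
$K$. Now $v_i$ is reachable from $u_i$ in $Q$. By Lemma~\ref{lem:system}, $Q$
has a preserver with at most $\mu$ arcs for all the pairs $(u_i,v_i)$. Add to
$D$ those of its arcs that correspond to paths in $K$. Its other arcs correspond
to paths in $O$, so $D$ is as required.
\end{proof}

We compute a value $c_x(D)$ for each pattern $D$ at $x$. At a leaf, it is the
minimum cost of a partial solution $H$ with $H\models D$. At a node with
children $y,z$, it is
\[
c_x(D)=\min\{c_y(D_y)+c_z(D_z):\ D_y\cup D_z\models D\}.
\]
An empty minimum is $\infty$. Trying all triples of patterns takes the claimed
time. The two subtrees contain disjoint sets of links. By induction, each finite
value $c_x(D)$ is therefore the cost of some partial solution $H\models D$.

\begin{claim}\label{cl:exchange}
Let $H$ be a partial solution and $O$ a context at $x$, with
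$H\cup O\models D^*$. Then some pattern $D$ at $x$ satisfies
$c_x(D)\le\mathrm{cost}(H)$ and $D\cup O\models D^*$.
\end{claim}

\begin{proof}
At a leaf, apply Claim~\ref{cl:sparse} with $K=H$. At a node with children
$y,z$, write $H=H_y\cup H_z$. The digraph $H_z\cup O$ is a context at $y$. By
induction there is a pattern $D_y$ with $c_y(D_y)\le\mathrm{cost}(H_y)$ and
$D_y\cup H_z\cup O\models D^*$. Next, $D_y\cup O$ is a context at $z$. So there
is a pattern $D_z$ with $c_z(D_z)\le\mathrm{cost}(H_z)$ and
$D_y\cup D_z\cup O\models D^*$. Claim~\ref{cl:sparse}, applied with
$K=D_y\cup D_z$, gives the required pattern at $x$.
\end{proof}

At the root, $D^*$ is the only pattern $D$ with $D\models D^*$. By
Claim~\ref{cl:exchange} with the empty context, its value is the optimum. The
last assertion of the theorem follows from~\eqref{eq:upper}.
\end{proof}

Since $k\le\beta(w,k)$, we can try all subsets of the pairs within the same time
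bound. The theorem therefore extends to maximizing the number of satisfied
pairs.

\section{Hardness}

In this section we prove two lower bounds. Both apply to \SO, and to \DSN\ on
acyclic digraphs with unit costs.

\begin{theorem}\label{thm:balanced}
Let $t=\td+k$. Under the ETH, neither problem can be solved in time
$2^{o(t^{7/6})}n^{O(1)}$. Under the non-uniform ETH, neither can be solved in
time $2^{o(\beta(t))}n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:tradeoff}
Fix a rational $\kappa\in(1/2,2)$ and let $k(w)=\lceil w^\kappa\rceil$. Under
the ETH, neither problem has an algorithm that, given $w$, solves all instances
with pathwidth at most $w$ and at most $k(w)$ terminal pairs in time
$2^{o(\beta(w,k(w))/\log^4w)}n^{O(1)}$.
\end{theorem}

Both proofs first embed a formula in a network and then convert the network into
an instance. Section~\ref{sec:compile} gives the conversion.
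Sections~\ref{sec:balanced} and~\ref{sec:tradeoff} construct the networks.

\subsection{From networks to instances}\label{sec:compile}

A \emph{network} is a loopless multigraph. We call its vertices \emph{cells} and
its edges \emph{wires}. An \emph{embedding} of a graph $F$ places every vertex
of $F$ in a cell. It maps every edge of $F$ to a path, possibly trivial, between
the cells of its ends, and these paths must be pairwise wire-disjoint. The
embedding has \emph{load} at most $\Delta$ if every cell has degree at most
$\Delta$ and holds at most $\Delta$ vertices of $F$.

\begin{definition}
A \emph{$(w,k)$-layout} of a set $W$ of wires consists of a $(w,k)$-system, some
of whose paths are called \emph{readers}, together with the following data.
\begin{itemize}
\item Each cell has a \emph{track}. This is a subpath of a path of the system,
possibly a single node, that contains no arc of a reader.
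\item Each wire $e\in W$ has a \emph{window}. This is a subpath of a reader.
Windows of distinct wires are arc-disjoint.
\item For each $e\in W$ and each end $C$ of $e$, there is an inner node $z(e,C)$
of the window of $e$ that lies on the track of $C$.
\end{itemize}
\end{definition}

Different cells may have the same track. A cell with no wire in $W$ can take any
single node as its track.

\begin{lemma}\label{lem:compile}
Suppose we are given a sparse formula $\phi$ and an embedding of its incidence
graph, with load at most $\Delta$, in a network with $m$ cells. Suppose also
that the wires are partitioned into $r\ge1$ sets, each given with a
$(w,k)$-layout. Then in time $2^{O(\Delta)}(mrwk)^{O(1)}$ we can construct an
instance of either problem that is equivalent to $\phi$ and has
\[
O(r(k+m))\text{ pairs},\qquad
\text{pathwidth }O(rw+\Delta),\qquad
\text{treedepth }O(rw+r\Delta+\Delta^2+\log m).
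\]
\end{lemma}

\begin{proof}
We let each embedding path carry the value of its variable. For every cell $C$,
list the $0/1$ assignments to its wires that can be extended to the variables
placed in $C$ so that:
\begin{itemize}
\item the two wires of each path passing through $C$ agree;
\item each variable in $C$ agrees with the first wires of its paths;
\item each clause in $C$ is satisfied by the values it receives, from the last
wires of its paths or directly from variables in $C$.
\end{itemize}
If some list is empty, we output a fixed no-instance. Otherwise, number the
assignments of $C$ by $[q_C]$, where $q_C\le2^\Delta$. A choice of
$x_C\in[q_C]$ for all $C$ is \emph{consistent} if the two ends of every wire
give it the same value. Then $\phi$ is satisfiable if and only if a consistent
choice exists.

Call one end of each wire its first end and the other its second end. Create
$R=2r$ \emph{rounds}, one for each set $W$ of the partition and each
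$\xi\in\{0,1\}$, and index them by $\mathbb Z_R$. In round $(W,\xi)$, we say
that $(C,x)$ \emph{accepts} a wire $e\in W$ in the following two cases:
\begin{itemize}
\item $C$ is the first end of $e$, and assignment $x$ gives $e$ the value $\xi$;
\item $C$ is the second end of $e$, and assignment $x$ gives $e$ the value
$1-\xi$.
\end{itemize}
A choice is consistent exactly when, in every round, each wire of the round is
accepted by $(C,x_C)$ for at least one of its ends $C$.

\medskip\noindent\textbf{The graph of a round.}
Let $j=(W,\xi)$ be a round. We build a graph $G_j$ from the layout of $W$.
Create a \emph{hub} $h_v$ for each node $v$. Add the arc $(h_u,h_v)$ for each
arc $(u,v)$ of a reader that lies in no window.

For each cell $C$, create a grid. It has a row for each wire $e\in W$ at $C$.
The rows are sorted by the position of $z(e,C)$ on the track of $C$, with ties
broken arbitrarily. The grid has a column for each $x\in[q_C]$. Each
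\emph{crossing} $(e,x)$ consists of two new vertices $p,p'$ and has one of three
types.
\begin{center}
\begin{tabular}{llll}
type & link & the row visits & the column visits\\\hline
free & none & $p$ & $p'$\\
conflict & edge $\{p,p'\}$ & $p$, then $p'$ & $p'$, then $p$\\
shared & arc $(p,p')$ & $p$, then $p'$ & $p$, then $p'$
\end{tabular}
\end{center}
For \SO, the crossing is free if $(C,x)$ accepts $e$, and is a conflict
otherwise. For \DSN, it is shared if $(C,x)$ accepts $e$, and is free otherwise.

Suppose the window of $e$ runs from $u$ to $v$. The row of $e$ starts at $h_u$,
visits the crossings $(e,1),\dots,(e,q_C)$, and ends at $h_v$. Column $x$ starts
at a new vertex $S^C_{j,x}$, visits its crossings in the order of the rows, and
ends at a new vertex $T^C_{j,x}$. Consecutive items of a row are joined by
\emph{row arcs}, and consecutive items of a column by \emph{column arcs}. Each
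wire of $W$ thus has two rows between the same hubs, one in the grid of each
end.

\begin{claim}\label{cl:confine}
Let $P$ be a mixed path in $G_j$.
\begin{enumerate}
\item[(i)] If $P$ goes from $S^C_{j,x}$ to $T^C_{j,y}$, then $y\ge x$. If $y=x$,
then $P$ is column $x$.
\item[(ii)] Let $\pi$ be a reader from $u$ to $v$. If $P$ goes from $h_u$ to
$h_v$, then for every wire $e$ whose window lies on $\pi$, the path $P$ contains
one of the two rows of $e$.
\end{enumerate}
\end{claim}

\begin{proof}
We project $G_j$ to the graph $U$ of the system. Map $h_v$ to $v$. Map the
vertices of a crossing $(e,x)$ in the grid of $C$ to $z(e,C)$. Map $S^C_{j,x}$
and $T^C_{j,x}$ to the first and last nodes of the track of $C$. The links then
project as follows.
\begin{itemize}
\item An arc between hubs projects to the corresponding arc of a reader.
\item The first and last arcs of the row of $e$ in the grid of $C$ project to
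the parts of the window before and after $z(e,C)$. Each part has at least one
arc.
\item A column arc projects to a subpath of the track, possibly trivial.
\item Every other link projects to a single node.
\end{itemize}
So $P$ projects to a directed walk in $U$. This walk is a path, as $U$ is
acyclic.

In case (i), the projection is the track of $C$, by uniqueness. The track has no
arc of a reader, so $P$ visits no hub and stays in the grid of $C$. There, row
arcs increase the column index and no other link changes it. Hence $y\ge x$. If
$y=x$, then $P$ uses no row arc, so it is column $x$.

In case (ii), the projection is $\pi$. The first arc of the window of $e$ lies
in the projections of only two links, the first arcs of the two rows of $e$. So
$P$ enters the grid of some end $C$ of $e$ along the row of $e$. It next leaves
this grid by the last arc of the row of some wire $e'$. The track of $C$ shares
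no arc with $\pi$, so the projection stays at $z(e,C)$ in between. The next arc
of the projection is the arc of $\pi$ leaving $z(e,C)$. This arc lies in the
window of $e'$. It also lies in the window of $e$, because $z(e,C)$ is an inner
node of that window. Hence $e'=e$. Column arcs increase the row index and
nothing decreases it, so $P$ follows the whole row.
\end{proof}

\noindent\textbf{The instance of Steiner Orientation.}
Take the disjoint union of the graphs $G_j$. In each round, add the terminal
pair $(h_u,h_v)$ for each reader from $u$ to $v\ne u$. Then do the following for
every cell $C$ and round $j$, where we omit the superscript $C$ and write
$q=q_C$.
\begin{itemize}
\item Join $S_{j,1},\dots,S_{j,q}$ by an undirected path, in this order. Do the
same for $T_{j,1},\dots,T_{j,q}$.
\item Add the \emph{transfer arcs} $(S_{j,x},T_{j+1,x})$ for $x\in[q]$.
\item Add the terminal pairs $(S_{j,q},T_{j,1})$ and $(S_{j,1},T_{j+1,q})$.
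\end{itemize}

Suppose $(x_C)$ is consistent. Orient the $S$-paths of $C$ towards position
$x_C$ and its $T$-paths away from position $x_C$. Orient the conflict edges of
column $x_C$ along the column, and all other conflict edges along their rows.
The two pairs for $C$ and $j$ are satisfied through column $x_C$ and through the
transfer arc at $x_C$, respectively. The pair of a reader crosses each window by
the row in the grid of an accepting end. That row is correctly oriented, since
its crossing with the chosen column is free.

Conversely, suppose an orientation satisfies all pairs, and fix a directed path
for each. No arc enters an $S$-path and no arc leaves a $T$-path. Fix a cell
$C$, and note that $j+1\ne j$ because $R\ge2$. The path for $(S_{j,q},T_{j,1})$
must run along the $S$-path to some $S_{j,a_j}$, then through $G_j$ to some
$T_{j,b_j}$, and then along the $T$-path. The path for $(S_{j,1},T_{j+1,q})$
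must use a transfer arc, say at position $c_j$.

The $S$-path of round $j$ is directed from $q$ down to $a_j$ and from $1$ up to
$c_j$. So $c_j\le a_j$. The $T$-path of round $j+1$ is directed from $b_{j+1}$
down to $1$ and from $c_j$ up to $q$. So $b_{j+1}\le c_j$. With
Claim~\ref{cl:confine}(i), we obtain
\[
b_{j+1}\le c_j\le a_j\le b_j\qquad\text{for all }j\in\mathbb Z_R .
\]
All these numbers therefore have a common value $x_C$. By
Claim~\ref{cl:confine}(i), column $x_C$ is a directed path in every round.

The path for a reader of round $j$ stays in $G_j$. By
Claim~\ref{cl:confine}(ii), each wire $e$ of this round has a row that is a
directed path, say in the grid of $C$. The crossing $(e,x_C)$ cannot be a
conflict, so $(C,x_C)$ accepts $e$. Hence the choice is consistent.

\medskip\noindent\textbf{The instance of Directed Steiner Network.}
Again take the disjoint union of the graphs $G_j$, with the pairs of the
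readers. Now let $q=\max_Cq_C$. Give each shared arc cost $1$. Give the first
arc of each row the cost that brings the total of the row to $q$. Give the first
arc of each column the cost that brings its total to $\Delta$. All other arcs of
$G_j$ cost zero. With $\ell$ the number of wires, put
\[
B_0=mR\Delta+2\ell(q-1),\qquad M=B_0+1 .
\]
For each cell $C$, add vertices $s^C$, $g^C_x$ for $x\in[q_C]$, and $t^C_j$ for
$j\in\mathbb Z_R$. Add the arcs
\[
(s^C,g^C_x)\text{ of cost }MR(q-x),\qquad
(g^C_x,S^C_{j,x})\text{ of cost }0,\qquad
(T^C_{j,x},t^C_j)\text{ of cost }Mx,
\]
and the pairs $(s^C,t^C_j)$. The budget is $B=mMRq+B_0$. The digraph is acyclic.
Indeed, a cycle would lie in some $G_j$ and project to a single node. It would
then lie inside one grid, and the grids are acyclic.

Given a consistent choice, buy for all $C$ and $j$ the $s^C$--$t^C_j$ path
through column $x_C$. This costs $mMRq+mR\Delta$. In every round, buy the arcs
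between hubs and, for each wire, its row in the grid of an accepting end. Each
of these $2\ell$ rows shares an arc of cost $1$ with a bought column, and so
adds $q-1$. All pairs are connected, at total cost $B$.

Conversely, consider a solution of cost at most $B$. Let $x_C$ be the least $x$
for which $(s^C,g^C_x)$ is bought. By Claim~\ref{cl:confine}(i), a path from
$s^C$ to $t^C_j$ in the solution passes through some $T^C_{j,b_j}$ with
$b_j\ge x_C$. The bought arcs of $C$ outside the graphs $G_j$ thus cost at least
\[
MR(q-x_C)+M\sum_jb_j\ \ge\ MRq .
\]
Their cost is a multiple of $M$, and $M>B_0$. So equality holds for every $C$,
and $b_j=x_C$ for all $j$. By Claim~\ref{cl:confine}(i), column $x_C$ is bought
in every round. This leaves $2\ell(q-1)$ of the budget. By
Claim~\ref{cl:confine}(ii), the solution also contains a row for every wire in
each of its two rounds. These $2\ell$ rows are arc-disjoint. A row of $e$ in the
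grid of $C$ adds $q-1$ if $(C,x_C)$ accepts $e$, and adds $q$ otherwise. Hence
the choice is consistent.

To obtain unit costs, let $K$ be the number of arcs plus one. Replace each arc
of cost $\gamma$ by a directed path with $K\gamma+1$ arcs, and replace $B$ by
$KB+K-1$.

\medskip\noindent\textbf{Parameters.}
Both instances have at most $R(k+2m)$ pairs. Consider the graphs before
subdivision and delete the at most $Rw$ hubs. No remaining link joins vertices
of different cells. In the part of a cell $C$, also delete $s^C$ and the $R$
vertices $t^C_j$, if present. Let \emph{slice} $x$ consist of column $x$ of $C$
in all rounds, together with the other vertices of its crossings and $g^C_x$.
There are at most $2^\Delta$ slices, each with $O(\Delta+R)$ vertices. Links
join only equal or consecutive slices.

Scanning the slices in order gives pathwidth $O(\Delta+R)$ for this part.
Recursively deleting the middle slice gives treedepth $O((\Delta+R)\Delta)$.
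Subdivision adds at most $2$ to the pathwidth. It adds $O(\Delta+\log(mrw))$ to
the treedepth, since this bounds the logarithm of the lengths of the new paths.
The stated bounds follow.
\end{proof}

\subsection{The balanced case}\label{sec:balanced}

We now show that a constant number of layouts can carry any sparse formula whose
size is proportional to that of the system. Nothing is assumed about the
structure of the system.

\begin{lemma}\label{lem:balanced}
Let $t$ be sufficiently large. Suppose we are given a $(t,t)$-system of size
$s\ge t^{1.1}$, and a graph $F$ with at most $s/9$ vertices and maximum degree
at most $3$. In time $2^{O(t\log t)}$ we can find an embedding of $F$ with load
$O(s/t)$ in a network with $O(t)$ cells, together with a partition of the wires
into $O(1)$ sets with $(t,t)$-layouts.
\end{lemma}

\begin{proof}
\textbf{A regular graph.}
Declare all paths to be readers. Cut them into arc-disjoint windows of three
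arcs each. This gives at least $s/3-t\ge s/4$ windows. Form a bipartite graph on
a left and a right copy of the node set. For each window with middle arc
$(u,v)$, it has an edge from the left copy of $u$ to the right copy of $v$. This
graph is simple.

Let $d=\lfloor s/(32t)\rfloor$. Repeatedly delete vertices of degree less than
$2d$. This removes at most $4td\le s/8$ edges. Then delete fewer than $d$ edges
so that $md$ edges remain, for an integer $m$. We have $md\ge s/9$ and $m=O(t)$,
and all degrees exceed $d$.

Sort the edges by their left ends and cut the list into $m$ \emph{left blocks}
of $d$ edges. Since all degrees exceed $d$, the edges of a left block have at
most two distinct left ends. Define \emph{right blocks} in the same way. Let
$\Gamma$ be the bipartite multigraph on the blocks in which each edge joins its
left block to its right block. Then $\Gamma$ is $d$-regular, and its edge
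multiplicities are at most $4$.

Split the edges of $\Gamma$ into four classes, according to whether an edge uses
the first or second left end of its left block, and the first or second right
end of its right block. Within a class, each block corresponds to a single node.
Taking this node as the track of the block gives a $(t,t)$-layout of the class.

\medskip\noindent\textbf{Mixing.}
Let $P$ be the biadjacency matrix of $\Gamma$ divided by $d$. It is doubly
stochastic and its entries are at most $4/d$, so $\|P\|_F^2\le4m/d$. Let $J$ be
the $m\times m$ all-ones matrix. If $y$ is a row vector with coordinate sum zero
and $\Pi$ is a uniformly random permutation matrix, then
\[
\mathbb E\bigl[(y\Pi)^{\mathsf T}(y\Pi)\bigr]
=\frac{\|y\|^2}{m-1}\Bigl(I-\frac Jm\Bigr).
\]
Since $d\ge4$, it follows that
\[
\mathbb E\|y\Pi P\|^2=\frac{\|P\|_F^2-1}{m-1}\,\|y\|^2\le\frac4d\,\|y\|^2 .
\]
The vector $y\Pi P$ again has sum zero. Put $L=31$ and
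$Q=\Pi_1P\,\Pi_2P\cdots\Pi_LP$, for independent random permutation matrices
$\Pi_i$. Apply the inequality $L$ times to each row of $I-J/m$. As
$d=\Omega(t^{0.1})$ and $m=O(t)$, for large $t$ we get
\[
\mathbb E\,\|Q-J/m\|_F^2\le m(4/d)^L\le\frac1{4m^2}.
\]
So for some permutations, every entry of $Q$ is at least $1/(2m)$. We find them
by trying all $(m!)^L=2^{O(t\log t)}$ choices.

Create layers $0,\dots,L$ of $m$ cells each. Join layers $i-1$ and $i$ by a copy
of $\Gamma$ whose left side is relabeled by $\Pi_i$. Then $Q$ is the transition
matrix of the forward random walk from layer $0$ to layer $L$.

\medskip\noindent\textbf{Routing.}
Place the vertices of $F$ in layer $0$, at most $d$ per cell. Consider an edge
of $F$ whose ends lie in cells $u$ and $v$. Following Valiant's idea~\cite{V82},
choose a uniformly random cell $z$ of layer $L$. Take forward random walks from
$u$ and from $v$, each conditioned on ending at $z$. Together they form a
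$u$--$v$ walk with $2L$ steps.

A given forward walk from $u$ to $z$ is chosen with probability
$d^{-L}/(mQ_{uz})\le2d^{-L}$. This is at most twice its unconditioned
probability. If one unconditioned walk starts from each cell of layer $0$, then
by regularity each edge is used $1/d$ times in expectation. Each cell holds at
most $3d$ ends of edges of $F$. So our walks use each edge at most $6$ times in
expectation.

We round this fractional routing by the Beck--Fiala method~\cite{BF81}; see
also~\cite{KLRTVV87}. There is a weight for each edge of $F$ and each of its
polynomially many walks. Suppose $f>0$ weights lie strictly between $0$ and $1$.
The weights of each edge of $F$ sum to $1$, so at most $f/2$ edges of $F$ have a
fractional weight. Call an edge of the layered graph \emph{crowded} if the $f$
fractional walks traverse it more than $4L$ times in total. Fewer than $f/2$
edges are crowded. Hence some nonzero change of the fractional weights preserves
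both the sum for each edge of $F$ and the weighted use of each crowded edge.
Follow this direction until a weight reaches $0$ or $1$, and repeat. Once an
edge is not crowded, its weighted use grows by at most $4L$ in total.

We obtain one walk for each edge of $F$, and every edge of the layered graph is
used at most $4L+6$ times. The network has $4L+6$ parallel wires for each such
edge. Give each use its own wire and shorten the walks to paths. This is an
embedding with load $O(d)$. The wires form $L(4L+6)$ copies of $\Gamma$, and
each copy splits into four sets with $(t,t)$-layouts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $\phi$ be a sparse formula of size $N$. Suppose we have a $(t,t)$-system of
size $s\ge\max\{9N,t^{1.1}\}$. Apply Lemma~\ref{lem:balanced} to the incidence
graph of $\phi$, and then Lemma~\ref{lem:compile}. Here $r=O(1)$, there are
$O(t)$ cells, and $\Delta=O(s/t)=O(\sqrt t)$ by~\eqref{eq:upper}. So in time
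$2^{O(t\log t)}$ we obtain an equivalent instance with $2^{O(\sqrt t)}$
vertices, treedepth $O(t)$, and $O(t)$ pairs.

For the first assertion, use Lemma~\ref{lem:explicit} with a suitable
$t=\Theta(N^{6/7})$. The reduction followed by the assumed algorithm decides
$\phi$ in time $2^{o(N)}$.

For the second, let $t$ be least with $\beta(t)\ge9N$, and give a largest
$(t,t)$-system as advice. By Lemma~\ref{lem:scale}, $\beta(ct)=O(N)$ for every
constant $c$. By Lemma~\ref{lem:explicit}, $t=O(N^{6/7})$ and
$\beta(t)\ge t^{1.1}$ for large $N$. Again the total time is $2^{o(N)}$.
\end{proof}

\subsection{The trade-off between width and terminals}\label{sec:tradeoff}

When $w$ is much larger than $k$, we cannot afford a cell for every node. We
therefore use whole paths of the system as tracks.

\begin{lemma}\label{lem:general}
Let $4\le w\le k^2$. Suppose we are given a $(w,k)$-system of size $s\ge96k$,
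and a graph $F$ with at most $s/192$ vertices and maximum degree at most $3$. In
time $2^{O(k)}$ we can find an embedding of $F$ with load $O((s/k)\log k)$ in a
network with fewer than $2k$ cells, together with a partition of the wires into
$O(\log k)$ sets with $(2w,3k)$-layouts.
\end{lemma}

\begin{proof}
Let $g=\lfloor\sqrt w\rfloor$. On new nodes, add the rows and columns of a
$g\times g$ grid, directed rightwards and downwards. The result is a
$(2w,3k)$-system. At least $s-w+2g^2\ge s$ of its node occurrences are at nodes
that lie on two or more paths. At least $s-6k\ge s/2$ of these occurrences are
at inner positions of their paths.

Make each path a reader independently with probability $1/2$, and choose a
random parity. Call one of the above inner occurrences \emph{good} if its path
is a reader, its position has the chosen parity, and its node also lies on a
path that is not a reader. This has probability at least $1/8$. By trying all
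outcomes, we find one with at least $s/16$ good occurrences.

Each good occurrence gives a window, formed by the two arcs of the reader at
that node. These windows are arc-disjoint, because their middle positions have
the same parity. Assign each window to a non-reader through its middle node. Let
$d=\lfloor s/(96k)\rfloor\ge s/(192k)$. Divide the windows of each non-reader
into groups of exactly $d$, discarding fewer than $d$. At most $3kd\le s/32$
windows are discarded, so at least $k$ groups remain.

One group provides windows for $d$ parallel wires between two cells: both cells
take its non-reader as their track. Hence any matching of at most $k$ pairs of
cells, with $d$ parallel wires per pair, has a $(2w,3k)$-layout.

Let $m$ be the power of two with $k\le m<2k$. The network is the hypercube on
$m$ cells, with $24d$ parallel wires for each edge. Its wires split into
$24\log m$ sets of the form just described. Place at most $d$ vertices of $F$ in
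each cell, which is possible as $md\ge s/192$. The edges of $F$ between distinct
cells form a multigraph of maximum degree at most $3d$. Greedy coloring splits
it into at most $6d$ matchings.

By Bene\v{s}'s theorem~\cite{B64}, any permutation of tokens on the vertices of
the hypercube can be carried out by a sequence of steps, each swapping tokens
along some edges of one dimension, with every dimension used in at most two
steps. The steps can be found in polynomial time. So each matching can be routed
using every hypercube edge at most four times, and $24d$ parallel wires suffice
for all matchings. The load is at most $24d\log m$.
\end{proof}

To avoid advice, we find a largest system at a slightly smaller scale by
exhaustive search and take several copies of it.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $a$ be a large integer constant. For each sufficiently large power of two
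$w$, put
\[
k=k(w),\quad c=\log^2w,\quad \lambda=a\log^3w,\quad
w_0=\lfloor w/\lambda\rfloor,\quad k_0=\lfloor k/\lambda\rfloor .
\]
Let $\mathcal S_w$ consist of $c$ disjoint copies of a largest
$(w_0,k_0)$-system. It is a $(cw_0,ck_0)$-system of size
$s(w)=c\,\beta(w_0,k_0)$. By Lemma~\ref{lem:scale}, we have $s(2w)=O(s(w))$ and
\begin{equation}\label{eq:loss}
\beta(w,k)\le4\lambda^2\beta(w_0,k_0)=4a^2s(w)\log^4w .
\end{equation}
The same lemma computes $\mathcal S_w$ in time $2^{O(s(w)/\log w)}$. This is
$2^{O(s(w)/\log s(w))}$, since $s(w)\le wk$. Choose $D$ with $\kappa<2D/(D+1)$.
Then~\eqref{eq:lower} gives $\beta(w,k)=\Omega(kw^{\varepsilon})$ for some
$\varepsilon>0$. By~\eqref{eq:loss}, it follows that $k=o(s(w))$.

Given a sparse formula of size $N$, compute $\mathcal S_w$ for increasing $w$
until $s(w)\ge192N$. Then $s(w)=\Theta(N)$, and the search takes time
$2^{o(N)}$. Since $\kappa>1/2$, we have $4\le cw_0\le(ck_0)^2$. Also
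$s(w)\ge96k\ge96ck_0$. So Lemma~\ref{lem:general} applies to $\mathcal S_w$. It
gives $O(\log w)$ layouts and load
\[
\Delta=O\Bigl(\frac{s(w)}{ck_0}\log w\Bigr).
\]
This is $o(N)$. It is also $O(cw_0\log w)$, because $s(w)\le cw_0\cdot ck_0$.

Lemma~\ref{lem:compile} now produces an equivalent instance with pathwidth
$O(cw_0\log w)=O(w/a)$ and $O(ck_0\log w)=O(k/a)$ pairs. The hidden constants do
not depend on $a$, so for large $a$ these quantities are at most $w$ and $k$.
The construction time, and hence the size of the instance, is $2^{o(N)}$.
By~\eqref{eq:loss}, the assumed algorithm solves the instance in time
$2^{o(N)}$, contradicting the ETH.
\end{proof}

For $k\ge w^2$ we have $\beta(w,k)=\Theta(k)$. In that range
Theorem~\ref{thm:algo} is optimal for \SO\ up to the factor $\log w$ in the
exponent. Indeed, the NP-hardness reduction of~\cite{HLMNOV25} has pathwidth $3$
and linearly many pairs, so it excludes time $2^{o(k)}n^{O(1)}$ under the ETH.

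\section{Treewidth of the augmented graph}

The treewidth of the augmented graph does not bound the number of pairs, and for
this parameter the full reachability relation is needed. The lower bound below
adapts the square-root indexing of hubs from~\cite{HLMNOV25}.

\begin{theorem}\label{thm:augmented}
Let $w$ be the treewidth of the augmented graph. \SO\ can be solved in time
$2^{O(w^2)}n$. Under the ETH, it cannot be solved in time $2^{o(w^2)}n^{O(1)}$.
\end{theorem}

\begin{proof}
Take a binary tree decomposition of the augmented graph of width $O(w)$, with an
empty root bag and with each link of $G$ assigned to its own leaf. A state at a
node $x$ is a pair $(I_x,O_x)$ of relations on the bag. They stand for
reachability through the links below $x$ and through all other links. We impose
the following rules, where closure means reflexive transitive closure.
\begin{itemize}
\item At a leaf, $I_x$ is the reachability relation of an orientation of its
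link, if it has one.
\item If $x$ has children $y,z$, then $I_x$, $O_y$ and $O_z$ are the closures of
$I_y\cup I_z$, $O_x\cup I_z$ and $O_x\cup I_y$, restricted to the respective
bags.
\item Each terminal pair contained in the bag of $x$ lies in the closure of
$I_x\cup O_x$.
\end{itemize}
Once the links are oriented, the first two rules force the true relations: the
$I_x$ from the bottom up, and then the $O_x$ from the top down. Every terminal
pair lies in some bag, so the third rule expresses feasibility. There are
$2^{O(w^2)}$ states per node, and dynamic programming decides whether all rules
can be met.

For the lower bound, take a sparse formula of size $N$. Greedily color its
variables with seven colors so that the variables of each clause have distinct
colors. For each color, create separate hubs $a_i,b_i,a'_i,b'_i$ for
$i\in[\lceil\sqrt N\rceil]$, and give each variable $x$ of that color its own
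index pair $(i,j)$. Add an edge $\{p_x,q_x\}$ and the arcs $(a_i,p_x)$,
$(q_x,b_j)$, $(a'_i,q_x)$ and $(p_x,b'_j)$.

For each clause $c$, add a new terminal pair $(s_c,t_c)$. If $c$ contains $x$,
add the arcs $(s_c,a_i)$ and $(b_j,t_c)$. If it contains $\neg x$, add
$(s_c,a'_i)$ and $(b'_j,t_c)$. An $s_c$--$t_c$ path uses hubs of only one color,
and $c$ has only one variable $x$ of that color. The indices of the two hubs
force the path through the edge of $x$. It traverses this edge from $p_x$ to
$q_x$ if the literal is positive, and from $q_x$ to $p_x$ otherwise. So feasible
orientations correspond to satisfying assignments. Deleting the $O(\sqrt N)$
hubs from the augmented graph leaves components with two vertices. Hence
$w=O(\sqrt N)$.
\end{proof}

\section{Conclusion}

Up to logarithmic factors, the optimal exponent for \SO\ and \DSN\ by treewidth
plus the number of pairs is the extremal size of reachability preservers. We
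have not determined that size. The bounds used here place it between $t^{7/6}$
and $t^{1.293}$, and progress on either side transfers directly to both
problems.

Two further questions remain. Can the factor $\log t$ between
Theorems~\ref{thm:algo} and~\ref{thm:balanced} be removed? It arises from
enumerating all sparse digraphs on a bag, which suggests asking whether there
are only $2^{O(\beta(t))}$ labeled $(t,t)$-systems. And what is the optimal
dependence when $w$ is much larger than $k^2$? There $\beta(w,k)\ge w$ cannot
always be the right exponent, since both problems are polynomial for fixed $k$.

\end{document}
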